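\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title[Homotopy types and category of isoparametric families]{\textbf{Homotopy types and Lusternik-Schnirelmann category of isoparametric families in spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the determination of two topological invariants of isoparametric families in spheres. First, we classify all closed isoparametric hypersurfaces up to homotopy equivalence, and find that homotopy equivalent ones are always diffeomorphic. The main step shows that the homotopy type determines the index of a Clifford family, up to sign, modulo twice the order of the image of $J$. Second, we compute the Lusternik-Schnirelmann category in all remaining cases, which solves two problems of Qian, Tang and Yan.
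\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A hypersurface $M$ of a unit sphere is \emph{isoparametric} if its principal curvatures are constant. We always take $M$ closed and connected. By M\"unzner \cite{Mun}, the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$, and their multiplicities alternate between two values $m_1,m_2$. The hypersurfaces parallel to $M$ are tubes around each of two \emph{focal submanifolds} $M_+$ and $M_-$, of codimensions $m_1+1$ and $m_2+1$. Together these submanifolds form an \emph{isoparametric family}.

The families have been classified up to congruence, through the work of Cartan and many others (see \cite{CCJ07,Chi} for $g=4$ and \cite{DN85,Miy,QT26} for $g=6$). Unless it is of OT-FKM type, a family is homogeneous and is determined by $g$ and $\{m_1,m_2\}$. For $g=4$ there are two such families. Their multiplicities $(2,2)$ and $(4,5)$ do not occur in the OT-FKM series.

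A family of \emph{OT-FKM type} \cite{FKM81} comes from symmetric matrices $P_0,\dots,P_m$ on $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}Id$. It consists of the level sets of
$$f(x)=1-2\sum_{i=0}^m\langle P_ix,x\rangle^2,\qquad x\in S^{2l-1},$$
with $M_\pm=f^{-1}(\pm1)$, $(m_1,m_2)=(m,l-m-1)$ and $M\cong M_+\times S^m$. Here $l=k\delta(m)$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$. If $m\not\equiv0\pmod 4$, then $m$ and $l$ determine the family. If $m\equiv0\pmod4$, one also needs $|q|$, where the \emph{index} $q\in\{k,k-2,\dots,-k\}$ is given by $\mathrm{Tr}(P_0\cdots P_m)=2q\delta(m)$. The family is \emph{definite} if $|q|=k$. Let $d_m$ be the denominator of $B_{m/4}/m$, with $B_i$ the $i$-th Bernoulli number. Thus $d_4=24$, $d_8=240$, and $24$ divides every $d_m$.

Wang \cite{Wa88} discovered that the diffeomorphism type of $M$ is periodic in $q$. Qian, Tang and Yan \cite[Theorems 2.3 and 2.4]{QTY} determined when $M_+$ and $M$ have the homotopy type of the corresponding product of spheres. Our first result compares any two indices.

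\vspace{2mm}
\noindent\textbf{Theorem 2.1.} \emph{Consider two families of OT-FKM type with the same $l$ and the same $m\equiv0\pmod4$, and with indices $q,q'$. The following are equivalent:
\begin{itemize}
\item[(i).] $q\equiv\pm q'\pmod{2d_m}$;
\item[(ii).] a diffeomorphism of $S^{2l-1}$ carries $M$ onto $M'$ and $M_+$ onto $M_+'$;
\item[(iii).] $M$ and $M'$ are homotopy equivalent;
\item[(iv).] $M_+$ and $M_+'$ are homotopy equivalent.
\end{itemize}}
\vspace{2mm}

The sufficiency of (i), and the necessity of the weaker congruence modulo $d_m$, go back to \cite{Wa88}; we include proofs of both. The new point is the necessity modulo $2d_m$.

\begin{rem}
Stable invariants cannot detect this factor $2$. For example, let $m=4$, $k=13$, $q=13$ and $q'=11$. The two hypersurfaces in $S^{103}$ are stably homotopy equivalent by \eqref{stable} below, but they are not homotopy equivalent.
\end{rem}

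Theorem 2.1 leads to the full classification.

\vspace{2mm}
\noindent\textbf{Theorem 2.2.} \emph{Two isoparametric hypersurfaces in unit spheres are homotopy equivalent (resp. homeomorphic, diffeomorphic) if and only if their families are congruent, or are of OT-FKM type with the same $l$, the same $m\equiv0\pmod4$, and $q\equiv\pm q'\pmod{2d_m}$.}
\vspace{2mm}

Our second subject is the Lusternik-Schnirelmann category $\cat(X)$, normalized so that a point has category $0$. It was computed for most isoparametric families in \cite{QTY}. Two problems were left open there (Remarks 1.1 and 2.2): the category of $M_+$ for $(m_1,m_2)=(8,7),(9,6)$, and that of $M_-^{13}$ for $(4,5)$. We solve both, and also treat the hypersurfaces of these families. With the cases known from \cite{QTY}, this gives the complete list.

\vspace{2mm}
\noindent\textbf{Theorem 3.1.} \emph{Let $g=4$. Up to congruence, the focal submanifolds of category $3$ are
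\begin{itemize}
\item[(a).] $M_+$ of OT-FKM type with $(m_1,m_2)=(1,1)$ or $(9,6)$, or with $(4,3)$ or $(8,7)$ in the definite case;
\item[(b).] both focal submanifolds with $(m_1,m_2)=(2,2)$;
\item[(c).] $M_-^{13}$ with $(m_1,m_2)=(4,5)$.
\end{itemize}
All others have category $2$. The hypersurfaces have category $4$ in these six families, and category $3$ in all others.}
\vspace{2mm}

\begin{rem}
Comparing with the values for $g=3,6$ in \cite[Propositions 2.1, 2.2 and Remark 1.2]{QTY}, and the evident ones for $g=1,2$, one finds that every isoparametric family satisfies
$$\cat(M)=1+\max\{\cat(M_+),\cat(M_-)\}.$$
\end{rem}

Section 2 contains the classification, which rests on a $K$-theoretic obstruction to factoring a Whitehead product. Section 3 treats the category, first for the OT-FKM type and then for the two homogeneous families.

\section{\textbf{Homotopy, homeomorphism, and diffeomorphism types}}

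Cohomology has integer coefficients unless stated otherwise. We write $\iota_a$ for the identity class of $S^a$ and $\eta$ for the Hopf class in the $1$-stem.

\subsection{Clifford frames}
A Clifford system can be put in the form
$$P_0(z,w)=(z,-w),\qquad P_{1+i}(z,w)=(E_iw,E_i^tz)\quad(0\le i\le m-1),$$
where $E_0=Id$ and $E_1,\dots,E_{m-1}$ are anticommuting orthogonal complex structures on $\R^l$. Put $n=l-m$, and assume in this subsection that $m\ge2$ and $n\ge3$. With $V_{l,m}=SO(l)/SO(n)$, define
\begin{align*}
E&:S^{m-1}\to SO(l), & E(v)&=\textstyle\sum_i v_iE_i,\\
s&:S^{l-1}\to V_{l,m}, & s(z)&=(E_0z,\dots,E_{m-1}z).
\end{align*}
Then
\begin{equation}\label{Mplus}
M_+=\{(z,w)/\sqrt2\ :\ |z|=|w|=1,\ w\perp s(z)\}.
\end{equation}
So $M_+$ is the sphere bundle, with projection $p$, of the rank $n$ bundle $s^\perp$ over $S^{l-1}$. Orient $s^\perp$ so that $s(z)$ followed by a positive basis is a positive basis of $\R^l$. Its characteristic element is $\chi=\partial[s]\in\pi_{l-2}SO(n)$, and
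$$M_+\simeq S^{n-1}\cup_\alpha e^{l-1}\cup e^{n+l-2}.$$

\begin{lem}\label{alpha}
The stable class of $\alpha$ is $\pm J[E]\in\pi^S_{m-1}$. Up to sign, it is a homotopy invariant of $M_+$.
\end{lem}

\begin{proof}
This class is the image of a generator under
$$H_{l-1}(M_+)\cong\pi^S_{l-1}(M_+,S^{n-1})\to\pi^S_{l-2}(S^{n-1}),$$
so up to sign it depends only on the stable homotopy type.

By \cite{FKM81}, $M_-$ is the sphere bundle of the bundle of $(+1)$-eigenspaces of $tP_0+\sum v_iP_{1+i}$, $(t,v)\in S^m$. The projections to $z$ and to $w$ trivialize this bundle over the two hemispheres, and $z=E(v)w$ on the equator. Since $l>m$, the sphere bundle has a section, which splits off stably. The quotient by the section is the Thom space $S^{l-1}\cup_{\pm J[E]}e^{l+m-1}$. As $S^{2l-1}\setminus M_-\simeq M_+$, Spanier-Whitehead duality gives a stable equivalence
\begin{equation}\label{stable}
M_+\simeq_S\big(S^{n-1}\cup_{\pm J[E]}e^{l-1}\big)\vee S^{n+l-2}.
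\end{equation}
The lemma follows.
\end{proof}

For an irreducible module $\Delta$, the class $[E|_\Delta]$ generates $\pi_{m-1}O$ \cite{ABS64}. Now let $m\equiv0\pmod4$, fix $\Delta$ of index $1$, and put $j=J[E|_\Delta]$. This element has order $d_m$ \cite{Ad66,Qu71}. As the model of index $q=k-2r$ we take $\Delta^k$, with the sign of $E_{m-1}$ changed on the first $r$ summands. Write $s_q$ and $\chi_q$ for its frame and its characteristic element. The sign change composes $E|_\Delta$ with a reflection, so $J[E]=qj$ in this model.

Let $i:S^n\to V_{l,m}$ be the inclusion of the fibre of $V_{l,m}\to V_{l,m-1}$.

\begin{lem}\label{difference}
There is $D\in\pi_{l-1}S^n$, with stable class $\pm\frac{q-q'}2\,j$, such that $[s_{q'}]-[s_q]=i_*D$.
\end{lem}

\begin{proof}
We may assume $q'<q$. The matrices $E_i$ and $E_i'$ of the two models agree, except that $E'_{m-1}=-E_{m-1}$ on a submodule $U\cong\Delta^{(q-q')/2}$. Thus $\sigma(z)=E_{m-1}z$ and $\sigma'(z)=E'_{m-1}z$ are sections of the $S^n$-bundle of unit vectors orthogonal to $E_0z,\dots,E_{m-2}z$.

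Deform $\sigma'$ to a section $\tau$ which equals $\sigma$ outside a hemisphere $B\subset S^{l-1}$. Choose $\phi:B\to SO(l)$ such that $\phi(z)s_q(z)$ is a constant frame $(e_0,\dots,e_{m-1})$. Then $D(z)=\phi(z)\tau(z)$ defines a map $(B,\partial B)\to(S^n,e_{m-1})$. Since $\phi$ is null-homotopic, $[s_{q'}]-[s_q]=i_*D$.

To identify $D$, define for each section $\rho$ a map $G_\rho:S^{l-1}\times S^{m-1}\to S^{l-1}$ by
$$G_\rho(z,v)=\sum_{i\le m-2}v_iE_iz+
\begin{cases}|v_{m-1}|\,\sigma(z),&v_{m-1}\ge0,\\ |v_{m-1}|\,\rho(z),&v_{m-1}\le0.\end{cases}$$
Let $c(\rho)\in\pi^S_{m-1}$ be the stable class of its Hopf construction. The map $\widehat E(v)=E(v_0,\dots,v_{m-2},|v_{m-1}|)$ factors through a hemisphere, so it is null-homotopic. We have $G_\sigma(\cdot,v)=\widehat E(v)$ and $G_{\sigma'}(\cdot,v)=E(v)|_U\oplus\widehat E(v)|_{U^\perp}$. By the definition of $J$,
$$c(\sigma)=0,\qquad c(\tau)=c(\sigma')=\pm\tfrac{q-q'}2\,j.$$

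The maps $G_\tau$ and $G_\sigma$ differ only on the top-dimensional disc $B\times\{v_{m-1}\le0\}$. Hence $c(\tau)$ is, up to sign, the stable class of their difference element. Multiplication by $\phi(z)$ does not change this element, and turns the two maps into
$$(v_0,\dots,v_{m-2},|v_{m-1}|D(z))\quad\text{and}\quad(v_0,\dots,v_{m-2},|v_{m-1}|e_{m-1}).$$
Collapse the disc $S^{m-2}*\{e_{m-1}\}$ in $S^{l-1}=S^{m-2}*S^n$. The first map becomes $\Sigma^{m-1}D$ and the second becomes constant. So $D$ has stable class $\pm c(\tau)$.
\end{proof}

\subsection{Whitehead products and the $e$-invariant}
Let $a<b$ be even and $\theta\in\pi_{b-1}S^a$. On the mapping cone $C_\theta$ choose $\omega\in\widetilde K(C_\theta)$ with $\ch\omega=x+ty$, where $x,y$ generate $H^a,H^b$.

If $b-a\not\equiv4\pmod8$, put $e(\theta)=t\in\mathbb Q/\Z$. If $b-a\equiv4\pmod 8$, we only consider $a\equiv0$ or $4\pmod8$. We then choose $\omega$ real or quaternionic, respectively, and put $e(\theta)=t/2\in\mathbb Q/\Z$. Up to sign, these are Adams' homomorphisms $e_{\C}$ and $e'_{\R}$; the quaternionic case reduces to the real one on multiplying by the generator of $\widetilde{KSp}(S^4)$. By \cite{Ad66},
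\begin{equation}\label{einv}
e(\eta)=\tfrac12,\qquad e(j)\ \text{has order}\ d_m.
\end{equation}

The non-vanishing of products $[\iota_a,\theta]$ has been much studied, see \cite{Ma65,Mu08}. We need the stronger statement that they do not factor through certain spheres. The proof adapts the argument of Adams and Atiyah \cite{AA66} for the Hopf invariant, and uses the link between Whitehead products and cup products found in \cite{Ja57}.

\begin{prop}\label{whitehead}
Let $a<b\le c<2a$ be even integers with $2^{a/2}\ge32b^3$. If $b-a\equiv4\pmod8$, assume that $4$ divides $a$ and $c$. Suppose that
$$[\iota_a,\theta]=\beta\circ\gamma,\qquad\theta\in\pi_{b-1}S^a,\quad\beta\in\pi_{c-1}S^a,\quad\gamma\in\pi_{a+b-2}S^{c-1}.$$
Then $e(\theta)=0$.
\end{prop}

\begin{proof}
\emph{Step 1: a complex with even cells.} Let
$$A=(S^a\vee S^{b-1}\vee S^{c-1})\cup e^{a+b-1},$$
with attaching map $[\iota_a,\iota_{b-1}]-\iota_{c-1}\circ\gamma$. The maps $(\iota_a,0,0)$ and $(\iota_a,\theta,\beta)$ from the wedge to $S^a$ both extend over $A$. Let $Y$ be the double mapping cylinder of two such extensions. It is simply connected. By Mayer-Vietoris, $\widetilde H^*(Y)$ is free on classes $x,y,y',z$ of degrees $a,b,c,a+b$. The class $x$ restricts to the generator of $H^a(A)$, and $y,y',z$ are the coboundaries of the three odd-dimensional generators of $H^*(A)$.

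We have $A/S^{c-1}\simeq S^a\times S^{b-1}$ and $A/S^{b-1}\simeq S^a\vee C_{-\gamma}$, and the coboundary is linear over $H^*(Y)$ up to sign. So, with a suitable sign of $z$,
$$xy=z,\qquad xy'=0.$$
All other products of these generators vanish for degree reasons. The double mapping cylinder over $S^a\vee S^{b-1}\subset A$ is homotopy equivalent to $C_\theta$. On it, $x$ and $y$ restrict to generators and $y'$ restricts to zero.

Replace $Y$ by a complex with one cell for each generator. Choose $\omega\in\widetilde K(Y)$ with
$$\ch\omega=x+ty+t'y'+t''z.$$
If $b-a\equiv4\pmod8$, all cells have dimension divisible by $4$. Since $\pi_{4i-1}BO=\pi_{4i-1}BSp=0$, we can then take $\omega$ real or quaternionic, as in the definition of $e$. Let $\zeta\in\widetilde K(Y)$ be the class of the top cell, so that $\ch\zeta=z$. It spans a direct summand of the free group $\widetilde K(Y)$, and $\omega^2=2t\zeta$.

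\emph{Step 2: $\psi^2\widetilde K(Y)\subset4\widetilde K(Y)$.} Identify $\widetilde K(Y)\otimes\mathbb Q$ with $\widetilde H^*(Y;\mathbb Q)$. The Adams operation $\psi^r$ acts on $H^{2u}$ by $r^u$. Hence, with $u,v$ ranging over the set $\{a/2,b/2,c/2,(a+b)/2\}$,
$$\psi^2=\sum_u2^u\prod_{v\ne u}\frac{\psi^3-3^v}{3^u-3^v}.$$
The largest power of $2$ dividing $3^r-1$ is at most $4r$, and $|u-v|\le b/2$. So the power of $2$ in each total denominator is at most $8b^3\le2^{u-2}$. The numerators preserve $\widetilde K(Y)$. This proves the claim after localization at $2$, which suffices.

\emph{Step 3.} From $\omega^2=\psi^2\omega+2\lambda^2\omega$ we obtain
\begin{equation}\label{tzeta}
t\zeta\in\lambda^2\omega+2\widetilde K(Y).
\end{equation}
In particular $t\in\Z$, which finishes the proof if $b-a\not\equiv4\pmod8$.

Otherwise, write $\omega=V-V'$ with bundles that are both real or both quaternionic. Then $\lambda^2\omega=\Lambda^2V-V\otimes V'+S^2V'$ is real. Conjugation acts trivially on $\widetilde K(Y)$, so every element of $2\widetilde K(Y)$ is real too. By \eqref{tzeta}, $t\zeta$ is the complexification of a class in $\widetilde{KO}(Y)$.

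For a complex whose cells have dimensions divisible by $4$, the Atiyah-Hirzebruch spectral sequence shows that $\widetilde{KO}$ is torsion free, so complexification is injective. Our real class therefore vanishes on the $c$-skeleton, and comes from $\widetilde{KO}(S^{a+b})$. Since $a+b\equiv4\pmod8$, this group has image $2\widetilde K(S^{a+b})$ under complexification. Hence $t$ is even and $e(\theta)=0$.
\end{proof}

\subsection{Families of OT-FKM type with $m\equiv0\pmod 4$}
Let $3\le n\le l-2$. For $\chi\in\pi_{l-2}SO(n)$, let $p:X_\chi\to S^{l-1}$ be the associated oriented $S^{n-1}$-bundle. Denote its $(l-1)$-skeleton by $L=S^{n-1}\cup_\alpha e^{l-1}$. The orientations of fibre and base give generators of $H^{n-1}(X_\chi)$ and $H^{l-1}(X_\chi)$, whose product generates the top cohomology. The mapping cone of $p$ is the Thom space
$$C_p\simeq S^n\cup_{J\chi}e^{n+l-1}.$$
We use two standard properties of $J$ (cf. \cite{JW}). It commutes with suspension up to sign. For a suspension $\theta\in\pi_{l-1}S^n$ and the boundary operator $\partial$ of $SO(n+1)\to S^n$, it satisfies
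\begin{equation}\label{Jd}
J\partial\theta=\pm[\iota_n,\theta].
\end{equation}
The next lemma is in the spirit of the classification of sphere bundles by James and Whitehead \cite{JW}.

\begin{lem}\label{thom}
If a homotopy equivalence $h:X_\chi\to X_{\chi'}$ preserves the generators of $H^{n-1}$ and $H^{l-1}$, then $J(\chi'-\chi)=\Sigma\alpha\circ\gamma$ for some $\gamma\in\pi_{n+l-2}S^{l-1}$.
\end{lem}

\begin{proof}
By Hopf's theorem, $p'h$ and $p$ are homotopic on $L$. So $p'h$ is homotopic to a map $F$ with $F|_L=p|_L$. Let $\gamma\in\pi_{n+l-2}S^{l-1}$ be the difference element of $F$ and $p$ on the top cell.

The map $p|_L$ collapses $S^{n-1}$. By the Puppe sequence, its cone $C$ is homotopy equivalent to $S^n$, and the inclusion $S^{l-1}\to C$ represents $\pm\Sigma\alpha$. The cone $C_F$ is obtained from $C$ by attaching one cell. On one hemisphere, the attaching map is $F$ restricted to the top cell of $X_\chi$. On the other, it is the cone on the attaching map of that cell. The same holds for $p$, so the attaching maps of $C_F$ and $C_p$ differ by $\pm\Sigma\alpha\circ\gamma$.

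Finally, $h$ induces an equivalence $C_F\simeq C_{p'}$. It has degree one on both cells, because $h$ preserves the generators of $H^{n-1}$ and $H^{n+l-2}$. Hence the attaching map of $C_F$ is $J\chi'$. Changing the sign of $\gamma$ if necessary gives the lemma.
\end{proof}

\begin{thm}\label{main}
For two families of OT-FKM type with the same $l$ and the same $m\equiv0\pmod4$, the following are equivalent: \emph{(i)} $q\equiv\pm q'\pmod{2d_m}$; \emph{(ii)} a diffeomorphism of $S^{2l-1}$ carries $M$ onto $M'$ and $M_+$ onto $M_+'$; \emph{(iii)} $M\simeq M'$; \emph{(iv)} $M_+\simeq M_+'$.
\end{thm}

\begin{proof}
We begin with two observations. First, changing the sign of $E'_{m-1}$ on all summands keeps $M'_+$ and reverses its fibre orientation. A permutation of the summands, which has determinant $1$, then gives the model of index $-q'$. So replacing $q'$ by $-q'$ only reverses the fibre orientation.

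Second, suppose that $q\ne\pm q'$ and $q\equiv\pm q'\pmod{d_m}$. Then $2k\ge d_m\ge24$. Since $\delta(m)\ge m$, we get
\begin{equation}\label{large}
l\ge12m\ge48,\qquad n\ge\tfrac{11}{12}\,l,\qquad 2^{n/2}\ge32\,l^3.
\end{equation}
For the last inequality, note that $2^{22}>32\cdot48^3$ and that $2^{11l/24}/l^3$ increases for $l\ge48$. In this range the group $\pi_{l-1}S^n$ is stable.

(i)$\Rightarrow$(ii). We may assume $q\ne\pm q'$ and $q\equiv q'\pmod{2d_m}$. Then $D=0$ in Lemma \ref{difference}, so $s_q$ and $s_{q'}$ are smoothly homotopic. Inserting the homotopy in \eqref{Mplus} gives an isotopy from $M_+$ to $M_+'$. The hypersurfaces bound tubular neighbourhoods of these submanifolds. So (ii) follows from isotopy extension and the uniqueness of tubular neighbourhoods.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). This is the cancellation argument from the proof of \cite[Theorem 2.4]{QTY}. We have $H^m(M_+)=H^m(M'_+)=0$, since $n-1$ is odd. An equivalence $M_+\times S^m\simeq M_+'\times S^m$ preserves the ideals generated by $H^m$, and the quotient rings are $H^*(M_+)$ and $H^*(M_+')$. So the induced map $M_+\to M_+'$ is a homology equivalence of simply connected complexes.

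(iv)$\Rightarrow$(i). Let $h:M_+\to M_+'$ be a homotopy equivalence, and assume $q\ne\pm q'$. Lemma \ref{alpha} gives $qj=\pm q'j$, so \eqref{large} holds. After replacing $q'$ by $-q'$ if necessary, $h$ preserves the generator of $H^{n-1}$.

\emph{Case 1: $h$ preserves the generator of $H^{l-1}$.} Lemma \ref{difference} gives $\chi_{q'}-\chi_q=\partial D$. By Lemma \ref{thom} and \eqref{Jd}, $[\iota_n,D]=\Sigma\alpha\circ\gamma$ for some $\gamma$. Proposition \ref{whitehead} with $(a,b,c)=(n,l,l)$ shows that
$$\tfrac{q-q'}2\,e(j)=\pm e(D)=0.$$
By \eqref{einv}, $q\equiv q'\pmod{2d_m}$.

\emph{Case 2: $h$ reverses the generator of $H^{l-1}$.} We show that this cannot happen. Pulling back the second bundle by a reflection of the base replaces $\chi_{q'}$ by $-\chi_{q'}$. Lemma \ref{thom} then gives
\begin{equation}\label{sum}
J(\chi_q+\chi_{q'})=\Sigma\alpha\circ\gamma
\end{equation}
for some $\gamma$. Both frames begin with $\bar s(z)=(z,E_1z)$. So $\chi_q$ and $\chi_{q'}$ have the same image $\bar\chi=\partial[\bar s]$ in $\pi_{l-2}SO(l-2)$. We claim that
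\begin{equation}\label{twochi}
2\bar\chi=\partial\eta,\qquad\text{where }\eta\in\pi_{l-1}S^{l-2}.
\end{equation}

Indeed, the $l$-skeleta of $V_{l,2}\subset V_{l+1,3}=SO(l+1)/SO(l-2)$ are (cf. \cite{Ja76})
$$\R P^{l-1}/\R P^{l-3}\simeq S^{l-2}\vee S^{l-1}\quad\text{and}\quad\R P^l/\R P^{l-3}.$$
As $4$ divides $l$, the coefficient $\binom{l-2}{2}$ is odd, so $Sq^2$ is non-zero on the bottom class of the second space. Its $l$-cell is therefore attached by $(\eta,\pm2)$. Since $\bar s$ is a section of $V_{l,2}\to S^{l-1}$, it has degree $\pm1$ on the summand $S^{l-1}$. Thus $2[\bar s]=(0,\pm2)$, which equals $(\eta,0)$ in $\pi_{l-1}V_{l+1,3}$. Applying $\partial$ proves \eqref{twochi}.

Suspend \eqref{sum} $m-2$ times and use \eqref{twochi} and \eqref{Jd}. We obtain
$$[\iota_{l-2},\eta]=\Sigma^{m-1}\alpha\circ\gamma'$$
for some $\gamma'$. Proposition \ref{whitehead} with $(a,b,c)=(l-2,\,l,\,l+m-2)$ gives $e(\eta)=0$, contradicting \eqref{einv}.
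\end{proof}

\subsection{Arbitrary isoparametric hypersurfaces}

\begin{thm}
Two isoparametric hypersurfaces in unit spheres are homotopy equivalent (resp. homeomorphic, diffeomorphic) if and only if their families are congruent, or are of OT-FKM type with the same $l$, the same $m\equiv0\pmod4$, and $q\equiv\pm q'\pmod{2d_m}$.
\end{thm}

\begin{proof}
Parallel hypersurfaces are diffeomorphic, so sufficiency follows from Theorem \ref{main}. Conversely, let $M\simeq M'$. By \cite{Mun}, $H^*(M;\Z_2)$ has total dimension $2g$, and its first non-zero positive degree is $\min\{m_1,m_2\}$. Also $\dim M=g(m_1+m_2)/2$. So the two families have the same $g$ and the same unordered multiplicities.

By the classification and Theorem \ref{main}, it remains to consider families of OT-FKM type with multiplicities $(m,m')$ and $(m',m)$, where $m>m'$. Then $m+2\le k\delta(m)\le2m$, so $(m,m')$ is one of
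$$(2,1),\ (4,3),\ (5,2),\ (6,1),\ (8,7),\ (9,6).$$
For $(2,1)$, $(5,2)$, $(6,1)$ and the indefinite case of $(4,3)$, the two families are congruent \cite{FKM81}. In the other cases $m'\ge3$, and $M_+\not\simeq S^{m'}\times S^{l-1}$ by \cite[Theorem 2.3]{QTY}. On the other hand, $M_+'$ is $(m-1)$-connected, so the composite
$$M_+\to M_+\times S^m\simeq M_+'\times S^{m'}\to S^{m'}$$
is an isomorphism on $H^{m'}$. Together with $p$ it gives a homology equivalence $M_+\to S^{m'}\times S^{l-1}$, and hence a homotopy equivalence. This contradiction excludes these cases.
\end{proof}

\section{\textbf{Lusternik-Schnirelmann category}}

\begin{thm}\label{category}
Let $g=4$. Up to congruence, the focal submanifolds of category $3$ are $M_+$ of OT-FKM type with multiplicities $(1,1)$, $(9,6)$, definite $(4,3)$ or definite $(8,7)$, both focal submanifolds with $(2,2)$, and $M_-^{13}$ with $(4,5)$. All others have category $2$. The hypersurfaces have category $4$ in these six families, and category $3$ in all others.
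\end{thm}

For the OT-FKM type this is \cite[Theorem 2.5]{QTY}, apart from $M_+$ and $M$ with multiplicities $(8,7)$ and $(9,6)$. The focal submanifolds with $(2,2)$, and $M_+^{14}$ with $(4,5)$, are covered by \cite[Theorems 2.8 and 2.9]{QTY}. We prove the remaining cases. We use the standard bounds $\cat(X\times S^m)\le\cat(X)+1$ and, for $X$ that is $(r-1)$-connected, $\cat(X)\le\dim X/r$ (cf. \cite{Ja78}).

\subsection{A non-zero cube}
The use of Hopf invariants in this subject goes back to Berstein and Hilton \cite{BH60}, and Iwase \cite{Iw03} expressed the category of sphere bundles over spheres through them. Since $M_-^{13}$ is not such a bundle, and since we also need the hypersurfaces, we work with cup length in a generalized cohomology theory, as Iwase and Mimura did for Lie groups \cite{IM}.

\begin{prop}\label{cube}
Let $X\simeq S^a\cup_\alpha e^b\cup e^{a+b}$ be a closed manifold, where $d=b-2a$ satisfies $1\le d\le a-3$. Let $R$ be the $d$-th Postnikov section of the sphere spectrum. If $\alpha$ is not a suspension, then
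\begin{itemize}
\item[(i).] $\cat(X)=3$;
\item[(ii).] $\cat(S(\nu))\ge4$ for every vector bundle $\nu$ over $X$ of rank $r\ge2$ that has an $R$-Thom class with zero Euler class. In particular, $\cat(X\times S^m)=4$ for $m\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
The ring spectrum $R$ has $\pi_iR=\pi_i^S$ for $0\le i\le d$, and $\pi_iR=0$ otherwise. Classes of positive degree in $R^*$ vanish on subsets that are contractible in the ambient space. So a non-zero product of $N$ such classes implies $\cat\ge N$.

In our range the EHP sequence
$$\pi_{b-2}S^{a-1}\xrightarrow{\ \Sigma\ }\pi_{b-1}S^a\xrightarrow{\ H\ }\pi_{b-1}S^{2a-1}=\pi_d^S$$
is exact, so $h=H(\alpha)$ is a non-zero element of $\pi_dR$. Let $L=S^a\cup_\alpha e^b$. By Boardman and Steer \cite[Section 5]{BS67}, the reduced diagonal of $L$ is homotopic to
\begin{equation}\label{diagonal}
L\to L/S^a=S^b\xrightarrow{\ \pm\Sigma H(\alpha)\ }S^a\wedge S^a\subset L\wedge L.
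\end{equation}

The unit class of $S^a$ extends to $u\in\widetilde R^a(X)$, since the obstruction groups $\pi_{b-a-1}R$ and $\pi_{b-1}R$ vanish. The unit class of $S^b$ extends over $X/S^a$, since $\pi_{a-1}R=0$; let $w\in\widetilde R^b(X)$ be the pull-back of an extension. By \eqref{diagonal}, $u^2=\pm hw$ on $L$. This also holds on $X$, because $\widetilde R^{2a}(X/L)=\pi_{b-a}R=0$.

Let $\kappa\in\widetilde R^{a+b}(X)$ be the class of the top cell. As $\widetilde R^{a+b}(L)=0$, the product $uw$ is an integer multiple of $\kappa$. The ring map $R\to H\Z$ and Poincar\'e duality show that $uw=\pm\kappa$. Hence
$$u^3=\pm h\kappa.$$
Since $\dim L<3a-1$, we have $\widetilde R^{3a-1}(L)=0$. So $\pi_dR=\widetilde R^{3a}(X/L)$ injects into $\widetilde R^{3a}(X)$, and $u^3\ne0$. As $X$ has three cells of positive dimension, (i) follows.

For (ii), let $U\in R^r(D(\nu),S(\nu))$ be the Thom class. Its image in $R^r(X)$ is zero, so $U$ is the coboundary of some $v\in R^{r-1}(S(\nu))$. The coboundary of $u^3v$ is $\pm u^3U$, which is non-zero by the Thom isomorphism. Thus $u^3v\ne0$.
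\end{proof}

\subsection{OT-FKM type}
In the three remaining families $l=16$ and $M\cong M_+\times S^m$. The homotopy groups of spheres used below are in \cite{To62}.

\subsubsection{\textbf{The indefinite case of $(8,7)$}}
Let $e_1,\dots,e_7$ be anticommuting orthogonal complex structures on $\R^8$. The family is given by $E_i(z_1,z_2)=(e_iz_1,-e_iz_2)$, $1\le i\le7$. The vector $(z_2,-z_1)$ is orthogonal to $s(z_1,z_2)$, so $p$ has a section. Thus $M_+\simeq(S^7\vee S^{15})\cup e^{22}$, which gives $\cat(M_+)\le2$ and $\cat(M)\le3$. By ordinary cup length, $\cat(M_+)=2$ and $\cat(M)=3$.

\subsubsection{\textbf{The definite case of $(8,7)$}}
Here $M_+\simeq S^7\cup_\alpha e^{15}\cup e^{22}$ and $q=\pm2$. By Lemma \ref{alpha}, the stable class of $\alpha$ is $\pm2j$, which has order $120$. Since $\pi_{13}S^6\cong\Z_{60}$, $\alpha$ is not a suspension. Proposition \ref{cube} with $(a,d)=(7,1)$ gives $\cat(M_+)=3$ and $\cat(M)=4$.

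\subsubsection{\textbf{The case $(9,6)$}}
Here $M_+\simeq S^6\cup_\alpha e^{15}\cup e^{21}$, and the Clifford module is irreducible. So $[E]$ is the generator of $\pi_8O\cong\Z_2$, which is the generator of $\pi_7O$ composed with $\eta$. By Lemma \ref{alpha}, the stable class of $\alpha$ is, in Toda's notation,
$$\sigma\eta=\bar\nu+\varepsilon\ \in\ \pi_8^S=\Z_2\{\bar\nu\}\oplus\Z_2\{\varepsilon\}.$$
The group $\pi_{13}S^5\cong\Z_2$ has stable image $\{0,\varepsilon\}$ (see \cite[Lemma 6.4 and Theorem 7.1]{To62} for these facts). So $\alpha$ is not a suspension. Proposition \ref{cube} with $(a,d)=(6,3)$ gives $\cat(M_+)=3$ and $\cat(M)=4$.

\subsection{Homogeneous case}

\subsubsection{\textbf{The case $(4,5)$}}
The focal submanifold $M_-=U(5)/(SU(2)\times U(3))$ is simply connected, with homology $\Z$ in degrees $0,4,9,13$ and zero otherwise \cite{Mun}. Hence
$$M_-\simeq S^4\cup_\alpha e^9\cup e^{13}.$$
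Consider the principal bundle $S^3\to U(5)/U(3)\to M_-$. The total space has $9$-skeleton $\Sigma(\C P^4/\C P^2)$ (cf. \cite{Ja76}). This is $S^7\cup_\eta e^9$, because $Sq^2x^3=x^4$ in $\C P^4$. So the total space is $6$-connected and has $\pi_8=0$. It follows that $\partial:\pi_4M_-\to\pi_3S^3$ is bijective, and that $\partial:\pi_8M_-\to\pi_7S^3\cong\Z_2$ is injective.

Since $\pi_8M_-=\pi_8S^4/\langle\alpha\rangle$ and $\pi_8S^4\cong\Z_2\oplus\Z_2$, we get $\alpha\ne0$. Suppose that $\alpha=\Sigma\alpha_0$, and let $\iota:S^4\to M_-$ be the bottom cell. Then
$$0=\partial(\iota\circ\Sigma\alpha_0)=(\partial\iota)\circ\alpha_0=\pm\alpha_0,$$
which contradicts $\alpha\neq0$. Proposition \ref{cube} with $(a,d)=(4,1)$ now gives $\cat(M_-)=3$.

The hypersurface $M^{18}$ is the sphere bundle of the normal bundle $\nu$ of $M_-$, which has rank $6$. The Thom space of $\nu$ has cells in dimensions $6,10,15,19$, and $\pi_iR=0$ for $i>1$. So $\nu$ has an $R$-Thom class. Its Euler class lies in $R^6(M_-)$, which vanishes because $H^6(M_-;\Z)=H^7(M_-;\Z_2)=0$. Hence $\cat(M)\ge4$. As $M$ is $3$-connected, $\cat(M)\le18/4$. Therefore $\cat(M)=4$.

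\subsubsection{\textbf{The case $(2,2)$}}
This case is classical (cf. \cite{Si75}). The hypersurface $SO(5)/T^2$ is a simply connected K\"ahler manifold of real dimension $8$. Cup length and the connectivity bound give $\cat(M)=4$. This completes the proof of Theorem \ref{category}. \qed

\end{document}
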